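# Recovering Networks, Payoffs and Discount Factors in Dynamic Games from Announced Transfers

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies a dynamic game among local agents and a resource allocator in which the network, the payoff functions and the discount factors are all unknown. The data contain two exogenous transfers, one that takes effect at once and one that is announced a period ahead. An announcement can cancel the effect of today's actions on tomorrow's game, which separates current payoffs from continuation values. We prove that payoffs, the state transition and agent-specific discount factors are then nonparametrically point identified in every regular Markov perfect equilibrium. Without announcements this fails even for linear-quadratic payoffs. A second announcement horizon reveals pure externalities, which leave no trace in static best responses. When strategic payoffs are linear-quadratic, the network is a block of the inverse of a covariance matrix between actions and transfers. This holds for linear and nonlinear equilibria and under serially correlated unobservables. It yields exact finite-sample confidence sets and a linear programming estimator that recovers every link at the minimax rate $\sqrt{\log n/T}$, without solving the game.

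## 1 Introduction

Spatial autoregressive equations are usually read as the best responses of agents who interact through a network. That reading is hard to maintain when agents look ahead. Each agent knows that her action changes what her neighbors, their neighbors and a central authority will do later. Her best response then depends on the whole economy, through a value function that the econometrician does not observe.

Jeong and Lee (2020) and Jeong (2024) meet this difficulty by assuming linear-quadratic (LQ) payoffs, solving for a linear equilibrium and maximizing a quasi-likelihood. In Jeong (2024), which adds a resource allocator, the discount factor is calibrated, the network is chosen from five candidates, and identification is imposed through conditions on the expected likelihood. Two questions remain. Can the network, the payoffs and the discount factors all be learned from the data? Can the network be learned when agents far outnumber periods and the equilibrium cannot be computed?

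We answer both questions positively, provided the data contain exogenous transfers of which some are announced in advance. The idea comes from the Euler equation, which perturbs today's action and undoes the perturbation tomorrow. That argument fails in a game, because rivals see the perturbation and react. But rivals care about past actions only through their effect on future payoffs, and an announcement of the right size cancels this effect. Along such offsetting changes the continuation game stays fixed, and the dynamic game behaves like a static one.

Our main result is Theorem 3.1. Payoff functions, the dependence of the future on current actions, the distribution of shocks and each agent's discount factor are globally point identified. No functional form is imposed on strategic interactions, and they need not be weak. The allocator may follow any Markov rule, and equilibrium need not be unique. Theorem 3.2 gives a closed form for LQ games. It also shows that, without announcements, a continuum of discount factors, each with its own network, fits the same data. Theorem 3.3 shows that announcements at two horizons reveal how agents value others' actions for their own sake, which is what an allocator needs to know.

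For inference we take strategic payoffs to be LQ. The transfers then have a component that moves current actions one for one and is independent of the rest of the history of play (Theorem 4.1). This gives exact tests for any $n$ and $T$. It also gives an estimator of all links whose uniform error is of order $\sqrt{\log n/T}$ (Theorem 4.2). In affine equilibria all $n$ discount factors are estimated at the same rate (Theorem 4.3). The rate for links cannot be improved even in a static game (Theorem 4.4).

### 1.1 Related literature

First, the paper contributes to the recovery of unobserved networks. De Paula, Rasul and Souza (2025) identify the network of a linear model of myopic agents, with $n$ fixed. Lam and Souza (2020) and Chernozhukov, Huang and Wang (2021) study high-dimensional estimation of linear spatial models, and Xin et al. (2026) study active probing of network games. Özgür, Bisin and Bramoullé (n.d.) treat forward-looking agents on a known network. To our knowledge, no earlier result identifies an unknown network jointly with unknown discount factors, or recovers the network of a Markov perfect equilibrium from logarithmically many periods.

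Second, it contributes to the identification of dynamic models. Payoffs and discount factors are not identified without restrictions (Rust, 1994; Magnac and Thesmar, 2002). In discrete choice, exclusion restrictions reduce the discount factor to a finite set (Abbring and Daljord, 2020), and parametric payoffs identify it generically (Komarova et al., 2018). Hao, Kasahara and Shimotsu (2025) use restrictions on payoffs to identify or bound it, including in discrete games. Liu and Lin (2026) give rank conditions for finite-state games. For continuous actions, Schrimpf (2011) identifies payoffs through the invertibility of an integral operator. An announcement is a particular exclusion restriction. What is new is that its additive form, combined with the nonnegativity of option values, gives global point identification with no operator rank condition.

Third, it relates to estimation without solving a model. Hansen and Singleton (1982) use single-agent Euler equations. Berry and Pakes (2000) use realized future payoffs, and Bajari, Benkard and Levin (2007) first estimate strategies. Our moment condition needs neither future payoffs nor strategies. News shocks play a related role in McKay and Wolf (2023), where they deliver macroeconomic policy counterfactuals.

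Several steps adapt known tools. Step 2 in the proof of Theorem 3.1 is a version of the large-support argument of Matzkin (2008) and Berry and Haile (2018). Step 3 expresses values through a reference action, as in Hotz and Miller (1993) and Arcidiacono and Miller (2011). Our linear program is a variant of the one in Cai, Liu and Luo (2011). The exact test is a conditional randomization test (Candès et al., 2018).

Section 2 presents the model, Section 3 treats identification, Section 4 treats inference, and Section 5 concludes. Proofs are in the Appendices.

**Notations.**
- $e_j$ is a unit vector and $\varrho(\cdot)$ is the spectral radius.
- For a matrix, $\|\cdot\|_\infty$, $\|\cdot\|_1$ and $\|\cdot\|_{\max}$ are the largest absolute row sum, column sum and entry.
- For an action profile $y$, $\nabla_i$ is the gradient in agent $i$'s block, and $y^{(i)}$ is $y$ with that block set to zero.

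## 2 Model

### 2.1 Basic setup and payoff specifications

There are $n$ local agents. In period $t$, agent $i$ chooses $m$ activities $y_{i,t}\in\mathbb R^m$. We stack them into $y_t\in\mathbb R^N$, where $N=nm$. Agent $i$ has discount factor $\delta_i\in[0,1)$ and period payoff

$$U_{i,t}=F_i(y_t,\omega_t)+(a_{i,t}+x_{i,t})'y_{i,t}.\tag{2.1}$$

Here $\omega_t$ lies in a Polish space $\Omega$ and lists covariates and grants. The vector $a_t$ contains latent marginal payoffs, and $x_t$ is an observed transfer per unit of activity. Actions affect the future through an index

$$\sigma_t=b(y_t,\omega_t)+z_t\in\mathbb R^d.\tag{2.2}$$

The observed vector $z_t$ is an *announcement*. It is known when $y_t$ is chosen but does not enter (2.1). A one-year subsidy legislated a year in advance is an example. The functions $F_i$ and $b$ are unknown, and the network is the pattern of their dependence on the agents' actions.

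We say that *strategic payoffs are LQ* if

$$d=N,\qquad b(y,\omega)=\mathbf By,\qquad \nabla_iF_i(y,\omega)=-(\mathbf My)_i .\tag{2.3}$$

The off-diagonal blocks of $-\mathbf M$ and $\mathbf B$ are the contemporaneous and lagged networks. Condition (2.3) does not restrict the pure externality $F_i(y^{(i)},\omega)$.

The payoff in Jeong (2024) has this form. Expand its adjustment cost, and charge the term in $y_{i,t-1}$ alone to the previous period. In that paper's notation, with activities stacked by agent,

$$\mathbf M=\mathbf I_n\otimes\big(\Psi+(1+\delta)P\big)-\mathbf W\otimes\Lambda',\qquad \mathbf B=\mathbf I_n\otimes P+\mathbf W\otimes\boldsymbol\rho'.$$

The vector $a_t$ is then $\sigma_{t-1}$ plus the terms in covariates, grants and shocks. Covariates that respond to past activities fit into (2.2) by appending those responses to $\sigma_t$, with matching coordinates in $z_t$.

### 2.2 Two-stage decision-making processes

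**Stage 1: Resource allocator and nature.** Given the past, $(\omega_t,a_t)$ is drawn from an unknown kernel $\mathcal T(\cdot\mid\sigma_{t-1},\omega_{t-1})$. The allocator's grant rule is part of $\mathcal T$. It need not be optimal, and it may react to shocks that the econometrician does not see.

**Stage 2: Local agents.** The vector $\xi_t=(x_t',z_t')'$ is revealed. The agents observe everything and choose simultaneously.

**Assumption 2.1.** (i) The $\xi_t$ are i.i.d. with an everywhere positive density. Each is independent of the past and of $(\omega_t,a_t)$.

(ii) All functions are measurable. In $y$, the functions $F_i$ and $\nabla_iF_i$ are continuous and $b$ is continuously differentiable.

(iii) $b(0,\omega)=0$ and $\nabla_iF_i(0,\omega)=0$.

Part (iii) is a normalization, since $\mathcal T$ is unrestricted. Part (i) requires that the allocator not condition current grants on $\xi_t$.

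Write $s_t=a_t+x_t$. Strategies depend on the payoff-relevant state (Maskin and Tirole, 2001), so $y_t=f(s_t,z_t,\omega_t)$. Let $V_i(\sigma,\omega)$ be the discounted continuation value, and put

$$H_i(y,z,\omega)=F_i(y,\omega)+V_i\big(b(y,\omega)+z,\omega\big).$$

Let $\mathcal P_i$ be the transition operator when agent $i$ stays inactive and the others follow $f$:

$$(\mathcal P_iV)(\sigma,\omega)=\mathbb E\big[V\big(b(y^{(i)}_{t+1},\omega_{t+1})+z_{t+1},\,\omega_{t+1}\big)\mid\sigma_t=\sigma,\ \omega_t=\omega\big].$$

**Definition 2.1.** The functions $(f,V_1,\dots,V_n)$ form a *regular equilibrium* if the following hold for each $i$.

- **(E1)** At every $(s,z,\omega)$, the action $f_i$ maximizes $s_i'y_i+H_i(y_i,f_{-i},z,\omega)$.
- **(E2)** $f$ is continuous in $(s,z)$, and $V_i$ is continuously differentiable in $\sigma$.
- **(E3)** $V_i(\sigma_t,\omega_t)=\delta_i\,\mathbb E[s_{i,t+1}'y_{i,t+1}+H_i(y_{t+1},z_{t+1},\omega_{t+1})\mid\sigma_t,\omega_t]$ at every state, and the expectation converges absolutely.
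- **(E4)** $\mathcal P_i^k|V_i|$ is finite, and $\delta_i^k\mathcal P_i^k|V_i|\to0$ pointwise.

Conditions (E1) and (E3) are the optimality and Bellman conditions of a Markov perfect equilibrium, and (E4) is a transversality condition. We take equilibrium play as given and do not study existence.

### 2.3 The derived equilibrium system

Define $h=(h_1,\dots,h_n)$ by $h_i=-\nabla_iH_i$.

**Lemma 2.1.** *Under (E1) and (E2), $f(\cdot,z,\omega)$ is a homeomorphism of $\mathbb R^N$ with inverse $h(\cdot,z,\omega)$. If (2.3) holds, then for every $v\in\mathbb R^N$,*

$$f(s+\mathbf Mv,\ z-\mathbf Bv,\ \omega)=f(s,z,\omega)+v.\tag{2.4}$$

In (2.4), the current transfer $\mathbf Mv$ moves actions by $v$, and the announcement $-\mathbf Bv$ keeps $\sigma_t$ fixed. No value function or discount factor appears.

## 3 Identification

### 3.1 Nonparametric identification

The econometrician observes $O_t=(\omega_t,x_t,z_t,y_t)$. A *structure* is a list $(F,b,\delta,\mathcal T)$ satisfying Assumption 2.1, together with a regular equilibrium. Two structures are *observationally equivalent* if they give the same transition kernel from $(y_t,z_t,\omega_t)$ to $O_{t+1}$. By Lemma 2.1, $(y_t,z_t)$ has full support given $\omega_t$. So if $\omega_t$ has full support and the kernels are weakly continuous, equal distributions of the data imply equal kernels.

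**Assumption 3.1.** (i) An inactive agent earns nothing: $F_i(y^{(i)},\omega)=0$.

(ii) For each $\omega$, the map $\sigma\mapsto\mathcal T(\cdot\mid\sigma,\omega)$ has no nonzero period.

Part (i) holds in Jeong (2024), and Section 3.3 relaxes it. Part (ii) says that announcements matter. It holds, for example, if $\mathbb E[a_{t+1}\mid\sigma_t,\omega_t]$ is injective in $\sigma_t$.

Define agent $i$'s *surplus* from being active by

$$S_i(y,z,\omega)=h_i(y,z,\omega)'y_i+H_i(y,z,\omega)-H_i(y^{(i)},z,\omega),\tag{3.1}$$

and let $\bar S_i(\sigma,\omega)$ be its expected value next period.

**Assumption 3.2 (for agent $i$).** For each $\omega$ there are $\sigma$ and $y$ with the following property. With $v=b(y,\omega)-b(y^{(i)},\omega)$, at least one of $V_i(\cdot,\omega)$ and $\bar S_i(\cdot,\omega)$ is unbounded on $\{\sigma+lv:l\in\mathbb Z\}$.

This requires that the agent's action matter for her own future. For example, let $m=1$, $\delta_i>0$ and $a_{i,t}=\sigma_{i,t-1}+u_{i,t}$, with i.i.d. $u_t$ and integrable shocks. Suppose that $F_i(\pm1,y_{-i},\omega)$ is bounded and that $b_i$ depends on $y_i$, as it does with adjustment costs. Since $V_i\ge0$ by (A.2) below, choosing $y_i=\pm1$ gives $V_i\ge\delta_i(|\sigma_i|-C)$. So the assumption holds.

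**Theorem 3.1 (Identification).** *Let two observationally equivalent structures satisfy Assumption 3.1, and mark the second by tildes.*

*(i) $b=\tilde b$ and $\mathcal T=\tilde{\mathcal T}$. Moreover, $F_i(\cdot,\omega)=\tilde F_i(\cdot,\omega)$ for all $i$ and $f(\cdot,\cdot,\omega)=\tilde f(\cdot,\cdot,\omega)$, for every $\omega$ in a set that has probability one under every transition.*

*(ii) If the first structure satisfies Assumption 3.2 for agent $i$, then $\delta_i=\tilde\delta_i$.*

The proof rests on a sign restriction. A more patient agent values the same stream of surpluses more, so the difference between two candidate value functions is nonnegative. Announcements force this difference to have constant increments along lines. A nonnegative function with constant increments has zero increments.

The theorem also recovers each realization $a_t=h(y_t,z_t,\omega_t)-x_t$. Hence realized payoffs, and the sum that a benevolent allocator maximizes, are identified.

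### 3.2 Affine equilibria and the role of announcements

The *affine benchmark* has $m=1$, satisfies (2.3) and Assumption 3.1(i), and has

$$a_t=\mathbf D\sigma_{t-1}+u_t .$$

The invertible matrix $\mathbf D$ includes the allocator's response, and $\mathbf D=\mathbf I$ for a passive allocator. The shock $u_t$ is i.i.d. noise plus an affine function of $\omega_t$, which is an exogenous stable first-order vector autoregression. All shocks have finite variance.

The equilibrium satisfies (E1)–(E3) with $f$ affine and each $V_i$ quadratic and nonnegative. Nonnegativity says that the agent does at least as well as by staying inactive forever. Let $\mathbf Q_i$ be the Hessian of $V_i$ in $\sigma$, and let $\mathbf G$ have rows $e_i'\mathbf B'\mathbf Q_i$. Put

$$\mathbf R=\mathbf M-\mathbf G\mathbf B,\qquad \mathbf A=\mathbf R^{-1}\mathbf D\mathbf B .$$

Then $h=\mathbf Ry-\mathbf Gz$ plus an affine function of $\omega$, so $\mathbf R$ is invertible by Lemma 2.1. The matrix $\mathbf R^{-1}$ is the effect of $x_t$ on $y_t$, and $\mathbf A$ is the effect of $y_t$ on $y_{t+1}$. We require the strict second-order conditions $R_{ii}>0$ and stability, $\varrho(\mathbf A)<1$. Define

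$$\mathbf J_i=\mathbf I-e_ie_i',\qquad \ell_{ik}'=e_i'\mathbf A(\mathbf J_i\mathbf A)^{k-1},\qquad\gamma_{ik}=\ell_{ik}'e_i .$$

Thus $\gamma_{ik}$ is the effect of $i$'s action on her own optimal action $k$ periods later, if she is inactive in between.

**Theorem 3.2.** *In the affine benchmark, (E4) holds and*

$$e_i'\mathbf M=e_i'\mathbf R+R_{ii}\sum_{k\ge1}\delta_i^k\gamma_{ik}\,\ell_{ik}'.\tag{3.2}$$

*(i) If some $\gamma_{ik}\neq0$, then $\delta_i$ is the unique nonnegative root of*

$$M_{ii}=R_{ii}\Big(1+\sum_{k\ge1}\delta_i^k\gamma_{ik}^2\Big).\tag{3.3}$$

*If all $\gamma_{ik}$ vanish, every smaller discount factor for agent $i$ generates the same data.*

*(ii) Suppose that there are no announcements ($z_t\equiv0$) and that $u_t$ is i.i.d. Choose any $\tilde\delta_i\in[0,\delta_i]$ for each $i$. Define $\tilde{\mathbf M}$ by (3.2) with $\tilde\delta_i$ in place of $\delta_i$. The game $(\tilde{\mathbf M},\mathbf B,\tilde\delta)$, with suitably shifted intercepts, has an equilibrium that generates the same data.*

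Without announcements, patient agents on a sparse network therefore look exactly like myopic agents on the generally dense network $\mathbf R$. A calibrated discount factor selects one of these observationally equivalent networks.

### 3.3 Pure externalities

In a static game, $F_i^0(y_{-i})=F_i(y^{(i)})$ has no effect on behavior. This is why models of conformity and of spillovers can share best responses while calling for different policies (see Boucher et al., 2024). A forward-looking agent, however, steers her neighbors according to how she values their actions.

Let $m=1$, drop $\omega$, impose (2.3), and leave $F_i^0$ unrestricted. Let $a_t=\sigma_{t-1}+u_t$ with $u_t$ i.i.d. Add an observed announcement $\zeta_t$ for period $t+2$, so that

$$\sigma_t=\mathbf By_t+\bar z_t,\qquad \bar z_t=z_t+\zeta_{t-1}.$$

Assumption 2.1(i) now applies to $(x_t,z_t,\zeta_t)$. Consider any equilibrium $f(s,\bar z,\zeta)$, $V_i(\sigma,\zeta)$ that satisfies (E1)–(E3), has $f$ jointly continuous, and has conditionally integrable actions. Write

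$$\Delta_ig(\sigma,\zeta)=g(\sigma+\mathbf Be_i,\zeta)-g(\sigma,\zeta).$$

Then $r_i=\Delta_i\mathbb E[y_{t+1}\mid\sigma,\zeta]$ is the response of next period's actions to one more unit of $i$'s action.

**Theorem 3.3.** *The matrices $\mathbf M$ and $\mathbf B$, the function $r_i$, and the function*

$$C_i(v;\sigma,\zeta)=\Delta_iV_i(\sigma+\mathbf Mv,\zeta-\mathbf Bv)-\Delta_iV_i(\sigma,\zeta)$$

*are identified. They satisfy*

$$C_i(e_i;\cdot)=\delta_i\Big(B_{ii}-\sum_{j\ne i}M_{ij}r_{i,j}\Big),\tag{3.4}$$

$$C_i(v;\cdot)=\delta_i\,\Delta_i\mathbb E\big[F_i^0(y_{-i,t+1}+v_{-i})-F_i^0(y_{-i,t+1})\mid\sigma,\zeta\big]\qquad\text{if }v_i=0.\tag{3.5}$$

*In particular, $\delta_i$ is identified whenever the bracket in (3.4) is not identically zero, whatever $F_i^0$ is.*

For example, let $w_i$ be agent $i$'s vector of network weights and let $F_i^0=-\tfrac12\beta_i(w_i'y)^2$. The spillover model has $\beta_i=0$, and the conformity model has $\beta_i>0$. The right side of (3.5) equals $-\delta_i\beta_i(w_i'v)(w_i'r_i)$. Once $\delta_i$ is identified, the two models are distinguished as soon as $\delta_i>0$ and $i$'s neighbors react to her on average.

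## 4 Statistical inference

**Assumption 4.1.** Strategic payoffs are LQ, play satisfies (E1) and (E2), and the $\xi_t$ are standard normal.

In this section $\omega_t$ need not be observed. It may contain calendar time, fixed effects, persistent shocks with any cross-sectional dependence, past values of $\sigma$, and sunspots that switch between equilibria. Pure externalities are unrestricted, and $V_i$ need not even be a correct forecast. The parameter of interest is the $2N\times N$ matrix

$$\boldsymbol\Theta=\begin{bmatrix}\mathbf M\\-\mathbf B\end{bmatrix}.$$

### 4.1 Exact moment conditions

Let $\mathcal F_t$ contain everything realized through period $t$. Put

$$Y_t=\begin{pmatrix}y_t-y_{t-1}\\y_{t+1}-y_{t-1}\end{pmatrix},\qquad \boldsymbol\Gamma_t=\mathbb E[Y_t\xi_t'\mid\mathcal F_{t-1}].$$

**Theorem 4.1.** *Under Assumptions 2.1 and 4.1, $\boldsymbol\Theta$ has full column rank. Let $v_t=(\boldsymbol\Theta'\boldsymbol\Theta)^{-1}\boldsymbol\Theta'\xi_t$.*

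*(i) The sequence $(v_t)_{t\ge1}$ is i.i.d. $N(0,(\boldsymbol\Theta'\boldsymbol\Theta)^{-1})$. It is independent of the initial conditions and the entire process $(y_t-v_t,\ \xi_t-\boldsymbol\Theta v_t,\ \sigma_t,\ \omega_t)_{t\ge1}$, taken jointly.*

*(ii) If $Y_t$ has finite conditional second moments, then*

$$\boldsymbol\Gamma_t\boldsymbol\Theta=\begin{bmatrix}\mathbf I_N\\\mathbf 0\end{bmatrix}.\tag{4.1}$$

Part (i) gives an exact test of any candidate $\boldsymbol\Theta$. Compute $v_t$, draw independent copies $v_t^*$, and rebuild the data as $y_t-v_t+v_t^*$ and $\xi_t+\boldsymbol\Theta(v_t^*-v_t)$. Under the null, the original and rebuilt samples are exchangeable. The rank of any statistic therefore gives a valid $p$-value. Inverting the test gives a confidence set with guaranteed coverage for every $n$ and $T$.

Part (ii) says that $\boldsymbol\Theta$ is the first block column of $\boldsymbol\Gamma_t^{-1}$. Each *row* of the equilibrium system is a first-order condition and contains a value function. The *columns* in (4.1) contain none.

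### 4.2 Estimation with many agents and few periods

We observe periods $0,\dots,T+1$. Let

$$\hat{\boldsymbol\Gamma}=\frac1T\sum_{t=1}^TY_t\xi_t',\qquad\bar{\boldsymbol\Gamma}=\frac1T\sum_{t=1}^T\boldsymbol\Gamma_t .$$

Column $j$ of the estimator $\hat{\boldsymbol\Theta}$ solves the linear program

$$\min_{\theta\in\mathbb R^{2N}}\ \|\hat{\boldsymbol\Gamma}\theta-e_j\|_\infty+\varepsilon\|\theta\|_1 .\tag{4.2}$$

**Assumption 4.2.** With $\mu_t=\mathbb E[Y_t\mid\mathcal F_{t-1}]$, there is a constant $K$ such that $\mathbb E[\exp\{(Y_{t,k}-\mu_{t,k})^2/K^2\}\mid\mathcal F_{t-1}]\le2$ for all $t$ and $k$.

For a constant $\kappa$, let $\mathcal E$ be the event on which

$$\max_k\frac1T\sum_{t=1}^T\mu_{t,k}^2\le K^2\qquad\text{and}\qquad\|\bar{\boldsymbol\Gamma}^{-1}\|_\infty\le\kappa .$$

The second inequality is an instrument relevance condition.

**Theorem 4.2.** *Let Assumptions 2.1, 4.1 and 4.2 hold. Fix $\alpha\in(0,1)$, put $L=\log(24N^2/\alpha)$ and $\varepsilon=10K\sqrt{L/T}$, and suppose $T\ge L$. With probability at least $1-\alpha-\Pr(\mathcal E^c)$,*

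$$\|\hat{\boldsymbol\Theta}-\boldsymbol\Theta\|_{\max}\le2\kappa\|\boldsymbol\Theta\|_1\,\varepsilon .$$

*Suppose further that every link has absolute weight at least $w$ and that $T>(40K\kappa\|\boldsymbol\Theta\|_1/w)^2L$. With the same probability, thresholding at $w/2$ recovers both networks exactly.*

The error bound needs no sparsity or mixing condition. It uses bounded column sums, a standard assumption in spatial econometrics. In the benchmark, relevance follows from stability, uniformly in $n$ and in the discount factors.

**Theorem 4.3.** *Consider the affine benchmark under the assumptions of Theorem 4.2, with $\|\mathbf A\|_\infty\le q<1$.*

*(i) $\bar{\boldsymbol\Gamma}$ is nonrandom, and relevance holds with*

$$\kappa=\|\mathbf B\|_\infty+\frac{\max\{1,\|\mathbf D^{-1}\|_\infty\}\,\|\mathbf M\|_\infty}{1-q}.$$

*(ii) Suppose also that $\|\mathbf A\|_1\le q$, that the absolute row and column sums of $\mathbf M$, $\mathbf B$ and $\mathbf D^{-1}$ are at most $c_1$, and that $R_{ii}A_{ii}^2\ge c_2>0$ for all $i$. Then the plug-in estimators based on (3.3), defined in Appendix B, satisfy*

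$$\max_i|\hat\delta_i-\delta_i|\le C\varepsilon$$

*with probability at least $1-\alpha-\Pr(\mathcal E^c)$. The constant $C$ depends only on $q$, $c_1$ and $c_2$.*

**Remark 4.1.** Suppose the benchmark has Gaussian shocks and $y_t$ is stationary, with coordinate spectral densities bounded uniformly in $n$. Then $K$ can be chosen independently of $n$, and the first inequality in $\mathcal E$ fails with probability at most $2Ne^{-T}$. Indeed, the forecast errors are Gaussian moving averages of order at most one, with bounded variance. So each $\mu_{t,k}$ is a centered Gaussian process with bounded spectral density. The sum $\sum_t\mu_{t,k}^2$ is then dominated by a fixed multiple of $\chi^2_T$, and $\Pr(\chi_T^2>5T)\le e^{-T}$.

### 4.3 Optimality of the rate

**Theorem 4.4.** *Let $n\ge17$ and $T\ge\log n$, and put $w=\sqrt{\log(n-1)/(6(T+2))}$. There is a family of affine benchmark games, with $K$, $\kappa$ and $\|\boldsymbol\Theta\|_1$ bounded by absolute constants, such that every estimator $\check{\mathbf M}$ satisfies*

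$$\Pr\big(\|\check{\mathbf M}-\mathbf M\|_{\max}\ge w/2\big)\ge\tfrac12$$

*for some game in the family.*

The games in this family are static. Forward-looking play with unknown discount factors therefore costs nothing in the rate.

## 5 Conclusion

Announced transfers hold the continuation game fixed while current actions vary. This identifies payoffs, networks and discount factors nonparametrically. With LQ strategic payoffs, it reduces the estimation of a dynamic network game to the inversion of a covariance matrix.

The results have limits. They require exogenous transfers for every activity and announcements for every coordinate of the index. These are not in the data of Jeong (2024), although an allocator could create them by randomizing part of its grants. Theorem 3.1 also uses large support and requires all persistent states other than the index to be observed. The estimation theory covers only LQ strategic payoffs, and we report no simulations or application.

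## Appendix A: Equilibrium and identification

### Proof of Lemma 2.1

Fix $(z,\omega)$. The first-order conditions in (E1) give $h(f(s))=s$. So $f$ is a continuous injection of $\mathbb R^N$ into itself, and its image is open by invariance of domain. The image is also closed: if $f(s_k)\to y$, then $s_k=h(f(s_k))\to h(y)$, so $y=f(h(y))$. Hence $f$ is onto, with continuous inverse $h$.

Under (2.3),

$$h_i(y,z,\omega)=(\mathbf My)_i-\big(\mathbf B'\nabla_\sigma V_i(\mathbf By+z,\omega)\big)_i .\tag{A.1}$$

Thus $h(y+v,z-\mathbf Bv,\omega)=h(y,z,\omega)+\mathbf Mv$, which is (2.4). ∎

### Proof of Theorem 3.1

**Step 1: The index.** Let $\mathcal L(\sigma,\omega)$ be the law of $O_{t+1}$ given $(\sigma_t,\omega_t)=(\sigma,\omega)$. Observational equivalence says that

$$\mathcal L(b(y,\omega)+z,\omega)=\tilde{\mathcal L}(\tilde b(y,\omega)+z,\omega)\qquad\text{for all }y,z,\omega.$$

Taking $y=0$ gives $\mathcal L=\tilde{\mathcal L}$. Hence $b(y,\omega)-\tilde b(y,\omega)$ is a period of $\mathcal L(\cdot,\omega)$. By Lemma 2.1, $(\omega_{t+1},a_{t+1})$ is a fixed function of $O_{t+1}$, so this vector is also a period of $\mathcal T(\cdot\mid\cdot,\omega)$. Assumption 3.1(ii) gives $b=\tilde b$.

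**Step 2: The inverse policy.** Fix the previous state, and condition on the new value $\omega$. Let $a$ and $\tilde a$ have the conditional laws of the latent vector in the two structures. For almost every $\omega$, the vectors $f(a+x,z,\omega)$ and $\tilde f(\tilde a+x,z,\omega)$ have the same law for almost every $(x,z)$. By continuity and the positive density of $\xi$, this holds for all $(x,z)$.

Fix such an $\omega$ and any $z$, and consider the homeomorphism $\chi(s)=\tilde h(f(s,z,\omega),z,\omega)$. Then $\chi(a+x)$ has the law of $\tilde a+x$ for every $x$. Let $\varphi\ge0$ be continuous with compact support, and let $\psi\ge0$ be bounded and continuous. We have

$$\mathbb E\big[\varphi(\chi(a+x))\,\psi(\chi(a+x)-x)\big]=\mathbb E\big[\varphi(\tilde a+x)\,\psi(\tilde a)\big].$$

Integrate over $x$, and substitute $s=a+x$ on the left:

$$\int\varphi(\chi(s))\,\mathbb E\psi(a+\chi(s)-s)\,ds=\mathbb E\psi(\tilde a)\int\varphi .$$

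The case $\psi=1$ gives $\int\varphi\circ\chi=\int\varphi$. Therefore

$$\int\varphi(\chi(s))\,\big[\mathbb E\psi(a+\chi(s)-s)-\mathbb E\psi(\tilde a)\big]\,ds=0 .$$

The bracket is continuous in $s$, and $\varphi\circ\chi$ ranges over all nonnegative continuous functions with compact support. So the bracket vanishes, and $a+\chi(s)-s$ has the law of $\tilde a$ for every $s$ and $z$.

No probability law is invariant under a nonzero translation. Hence $\chi(s)-s$ equals a vector $c(\omega)$ that depends on neither $s$ nor $z$. That is,

$$\tilde h(\cdot,\cdot,\omega)=h(\cdot,\cdot,\omega)+c(\omega),\qquad \tilde a\overset d=a+c(\omega).$$

Let $\Omega_0$ be the set of $\omega$ at which $\tilde h-h$ is constant in $(y,z)$. It is measurable by continuity in $(y,z)$. We have shown that it has probability one under every transition.

**Step 3: Values as discounted surpluses.** By Lemma 2.1, $y$ is the equilibrium action at $s=h(y,z,\omega)$. So (E1) gives $S_i\ge0$. Integrating $\nabla_iH_i=-h_i$ gives

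$$S_i(y,z,\omega)=\int_0^1\big[h_i(y,z,\omega)-h_i((\tau y_i,y_{-i}),z,\omega)\big]'y_i\,d\tau .$$

Thus $S_i=\tilde S_i$ on $\Omega_0$. Together with Step 1, this shows that $\bar S_i$ and $\mathcal P_i$ are the same in both structures.

By Assumption 3.1(i), the equilibrium stage value is

$$s_i'y_i+H_i(y,z,\omega)=S_i+V_i(b(y^{(i)},\omega)+z,\omega).$$

So (E3) reads $V_i=\delta_i(\bar S_i+\mathcal P_iV_i)$. Iterating and using (E4),

$$V_i=\sum_{k\ge1}\delta_i^k\,\mathcal P_i^{k-1}\bar S_i,\qquad \tilde V_i=\sum_{k\ge1}\tilde\delta_i^k\,\mathcal P_i^{k-1}\bar S_i .\tag{A.2}$$

All terms are nonnegative.

**Step 4: Payoffs.** Fix $i$, and label the structures so that $\delta_i\ge\tilde\delta_i$. Then $Z=V_i-\tilde V_i\ge0$. Fix $\omega\in\Omega_0$ and suppress it. Since $\nabla_i(H_i-\tilde H_i)=c_i$, integration from $y^{(i)}$ to $y$ gives

$$Z(b(y)+z)-Z(b(y^{(i)})+z)=c_i'y_i-F_i(y)+\tilde F_i(y).$$

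Fix $y$. Call the right side $c_0$, and put $v=b(y)-b(y^{(i)})$. Because $z$ is arbitrary and $c_0$ does not depend on it,

$$Z(\sigma+lv)=Z(\sigma)+lc_0\qquad\text{for all }\sigma\in\mathbb R^d,\ l\in\mathbb Z .$$

As $Z\ge0$, we must have $c_0=0$. Thus $F_i(y)-\tilde F_i(y)=c_i'y_i$ for all $y$. Assumption 2.1(iii) gives $c_i=0$, so $F_i=\tilde F_i$ on $\Omega_0$. This holds for every $i$, so $c=0$. Step 2 now gives $f=\tilde f$ on $\Omega_0$ and $\mathcal T=\tilde{\mathcal T}$. This proves (i).

**Step 5: Discount factors.** Keep the labeling of Step 4, and suppose $\delta_i>\tilde\delta_i$. For $k\ge1$ we have $\delta_i^k-\tilde\delta_i^k\ge(1-\tilde\delta_i/\delta_i)\delta_i^k$. By (A.2),

$$Z\ge(1-\tilde\delta_i/\delta_i)V_i,\qquad V_i\ge\tilde V_i\ge0,\qquad V_i\ge\delta_i\bar S_i\ge0 .$$

For $\omega\in\Omega_0$, Step 4 shows that $Z$ is constant on every set $\{\sigma+lv:l\in\mathbb Z\}$. So $V_i$, $\tilde V_i$ and $\bar S_i$ are all bounded on each such set. This contradicts Assumption 3.2, whichever structure satisfies it. ∎

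### Proof of Theorem 3.2

The case $\delta_i=0$ is immediate, so let $\delta_i>0$. Put

$$\mathbf C=\mathbf R^{-1}\mathbf D,\qquad \boldsymbol\Phi=\mathbf B\mathbf J_i\mathbf C=\mathbf B\mathbf C-\mathbf Be_ie_i'\mathbf C .$$

The slope of $y_{t+1}$ in $\sigma_t$ is $\mathbf C$. The slope of $\sigma_{t+1}$ in $\sigma_t$, when $i$ is inactive, is $\boldsymbol\Phi$. Here $S_i=\tfrac12R_{ii}y_i^2$. The identity $V_i=\delta_i(\bar S_i+\mathcal P_iV_i)$ from Step 3 does not use (E4). Its Hessian in $\sigma$ is

$$\mathbf Q_i=\delta_i\big(R_{ii}\mathbf C'e_ie_i'\mathbf C+\boldsymbol\Phi'\mathbf Q_i\boldsymbol\Phi\big).\tag{A.3}$$

Also $\mathbf Q_i\succeq0$, because $V_i\ge0$.

We use the standard detectability argument. Suppose that $\boldsymbol\Phi p=\nu p$ with $p\neq0$ and $\delta_i|\nu|^2\ge1$. Evaluating (A.3) at $p$ forces $e_i'\mathbf Cp=0$, so $\mathbf B\mathbf Cp=\nu p$. This contradicts $\varrho(\mathbf B\mathbf C)=\varrho(\mathbf A)<1$. Hence $\varrho(\sqrt{\delta_i}\,\boldsymbol\Phi)<1$.

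Under $\mathcal P_i$, the state $(\sigma,\omega)$ follows a block triangular affine recursion. Its diagonal blocks are $\boldsymbol\Phi$ and a stable matrix, and its noise has finite variance. Since $V_i$ is quadratic, (E4) follows.

Iterating (A.3) and using $\mathbf C\boldsymbol\Phi^{k-1}=(\mathbf A\mathbf J_i)^{k-1}\mathbf C$ gives

$$e_i'\mathbf G=e_i'\mathbf B'\mathbf Q_i=R_{ii}\sum_{k\ge1}\delta_i^k\gamma_{ik}\,e_i'(\mathbf A\mathbf J_i)^{k-1}\mathbf C.\tag{A.4}$$

Multiplying by $\mathbf B$ gives (3.2), since $\mathbf C\mathbf B=\mathbf A$ and $\mathbf M=\mathbf R+\mathbf G\mathbf B$.

(i) Equation (3.3) is entry $i$ of (3.2). Its right side is strictly increasing in $\delta_i$ if some $\gamma_{ik}\ne0$. Suppose instead that all $\gamma_{ik}$ vanish. The term $\mathcal P_i^{k-1}\bar S_i$ depends on $\sigma$ only through $e_i'\mathbf C\boldsymbol\Phi^{k-1}\sigma$, so it is constant in the direction $\mathbf Be_i$. Lowering $\delta_i$ in (A.2) therefore leaves $\nabla_iH_i$ unchanged, and the same $f$ remains an equilibrium.

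(ii) The argument for (A.2) and (A.4) does not use announcements. Define $\tilde V_i$ by (A.2) with $\tilde\delta_i$. It is quadratic, and $0\le\tilde V_i\le V_i$. Put $Z=V_i-\tilde V_i$ and

$$\tilde F_i(y)=F_i(y)+Z(\mathbf By)-Z(\mathbf By^{(i)}).$$

Then $\tilde F_i(y^{(i)})=0$ and $\tilde H_i(y)-\tilde H_i(y^{(i)})=H_i(y)-H_i(y^{(i)})$. So the same $f$ satisfies (E1), with the same surplus. Conditions (E2)–(E4) hold by the construction of $\tilde V_i$. The function $\tilde F_i$ is quadratic, with

$$e_i'\tilde{\mathbf M}=e_i'\mathbf R+e_i'\mathbf B'\tilde{\mathbf Q}_i\mathbf B .$$

This is (3.2) at $\tilde\delta_i$. Moving the linear term of $\tilde F_i$ into $a_i$ restores Assumption 2.1(iii). ∎

### Proof of Theorem 3.3

Steps 1 and 2 above do not use Assumption 3.1(i). They apply with $(\bar z,\zeta)$ in place of $z$, and Assumption 3.1(ii) holds because $a_t=\sigma_{t-1}+u_t$. They identify $\mathbf B$ and $\mathcal L$, and hence $r_i$. They also identify $h$ up to a constant.

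By (A.1),

$$h_i(y,\sigma-\mathbf By,\zeta)=(\mathbf My)_i-e_i'\mathbf B'\nabla_\sigma V_i(\sigma,\zeta).$$

Varying $y$ identifies $\mathbf M$. The remaining term identifies the derivative of $V_i$ in the direction $\mathbf Be_i$, up to a constant. Thus $\Delta_iV_i$ is identified up to a constant, and $C_i$ is identified.

Now replace $(\sigma_t,\zeta_t)$ by $(\sigma_t+\mathbf Mv,\zeta_t-\mathbf Bv)$, holding the period $t+1$ shocks fixed. This shifts $(s_{t+1},\bar z_{t+1})$ by $(\mathbf Mv,-\mathbf Bv)$. By (2.4), $y_{t+1}$ moves by $v$ and $\sigma_{t+1}$ does not move. Dropping the index $t+1$, (E3) gives

$$V_i(\sigma+\mathbf Mv,\zeta-\mathbf Bv)-V_i(\sigma,\zeta)=\delta_i\mathbb E\big[(s+\mathbf Mv)_i(y_i+v_i)-s_iy_i+F_i(y+v)-F_i(y)\big].$$

By (2.3), $F_i(y)=-y_i(\mathbf My)_i+\tfrac12M_{ii}y_i^2+F_i^0(y_{-i})$. For $v=e_i$, the bracket equals

$$s_i-\sum_{j\ne i}M_{ij}y_j+\tfrac12M_{ii}.$$

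For $v_i=0$, it equals $F_i^0(y_{-i}+v_{-i})-F_i^0(y_{-i})$. Applying $\Delta_i$, which raises $s_i$ by $B_{ii}$, gives (3.4) and (3.5). ∎

## Appendix B: Finite and large sample properties

### Proof of Theorem 4.1

If $\boldsymbol\Theta v=0$, then (2.4) gives $v=0$. So $\boldsymbol\Theta$ has full column rank.

Write $\xi_t^\perp=\xi_t-\boldsymbol\Theta v_t$, with components $(x_t^\perp,z_t^\perp)$. By normality, $v_t$ and $\xi_t^\perp$ are independent, and $v_t$ has the stated law. Represent Stage 1 as a measurable function of $(\sigma_{t-1},\omega_{t-1},\eta_t)$, where the $\eta_t$ are i.i.d. and independent of the transfers.

We have $x_t=x_t^\perp+\mathbf Mv_t$ and $z_t=z_t^\perp-\mathbf Bv_t$. So (2.4) gives

$$y_t-v_t=f(a_t+x_t^\perp,z_t^\perp,\omega_t),\qquad\sigma_t=\mathbf B(y_t-v_t)+z_t^\perp .$$

By induction, the process in (i) is a function of the initial conditions and of $(\eta_t,\xi_t^\perp)_{t\geq1}$. This proves (i).

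It follows that $Y_t-(v_t',0')'$ is independent of $v_t$ given $\mathcal F_{t-1}$. Since $\xi_t'\boldsymbol\Theta=v_t'\boldsymbol\Theta'\boldsymbol\Theta$,

$$\boldsymbol\Gamma_t\boldsymbol\Theta=\mathbb E[Y_tv_t'\mid\mathcal F_{t-1}]\,\boldsymbol\Theta'\boldsymbol\Theta=\begin{bmatrix}\mathbf I_N\\\mathbf 0\end{bmatrix}.\qquad∎$$

### Proof of Theorem 4.2

**Concentration.** Fix an entry $(k,l)$, and put $X_t=(Y_{t,k}-\mu_{t,k})\xi_{t,l}/(2K)$. Then

$$T(\hat{\boldsymbol\Gamma}-\bar{\boldsymbol\Gamma})_{kl}=\sum_t\mu_{t,k}\xi_{t,l}+2K\sum_t\big(X_t-\mathbb E[X_t\mid\mathcal F_{t-1}]\big).$$

For each $\lambda$, the partial products of $\exp(\lambda\mu_{t,k}\xi_{t,l}-\lambda^2\mu_{t,k}^2/2)$ form a martingale with mean one. By Markov's inequality, the probability that $\mathcal E$ occurs and the first sum exceeds $K\sqrt{2LT}$ in absolute value is at most $2e^{-L}$.

For the second sum, note that

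$$|X_t|\le\frac{(Y_{t,k}-\mu_{t,k})^2}{2K^2}+\frac{\xi_{t,l}^2}{8}.$$

The Cauchy–Schwarz inequality gives $\mathbb E[e^{|X_t|}\mid\mathcal F_{t-1}]\le(2\sqrt2)^{1/2}\le2$. Expanding the exponential, for $|\lambda|\le1$,

$$\mathbb E[e^{\lambda X_t}\mid\mathcal F_{t-1}]\le1+\lambda\mathbb E[X_t\mid\mathcal F_{t-1}]+\lambda^2 .$$

So the centered variable has conditional moment generating function at most $e^{\lambda^2}$.

Since $X_t$ is $\mathcal F_{t+1}$-measurable, the odd terms and the even terms each form a martingale difference sequence. Take $\lambda=\pm\sqrt{L/T}$. Each of these two sums exceeds $2\sqrt{LT}$ in absolute value with probability at most $2e^{-L}$.

There are $4N^2$ entries, and $8+\sqrt2<10$. Hence, outside an event of probability $24N^2e^{-L}=\alpha$, the event $\mathcal E$ implies

$$\|\hat{\boldsymbol\Gamma}-\bar{\boldsymbol\Gamma}\|_{\max}\le\varepsilon.\tag{B.1}$$

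**The linear program.** Let $\theta_j$ be column $j$ of $\boldsymbol\Theta$. By (4.1), $\bar{\boldsymbol\Gamma}\theta_j=e_j$. Under (B.1), the objective in (4.2) at $\theta_j$ is at most $2\varepsilon\|\theta_j\|_1$. Therefore

$$\|\bar{\boldsymbol\Gamma}(\hat\theta_j-\theta_j)\|_\infty\le\|\hat{\boldsymbol\Gamma}\hat\theta_j-e_j\|_\infty+\varepsilon\|\hat\theta_j\|_1\le2\varepsilon\|\theta_j\|_1,\qquad\|\hat\theta_j\|_1\le2\|\theta_j\|_1.\tag{B.2}$$

Multiplying by $\bar{\boldsymbol\Gamma}^{-1}$ gives the error bound. Under the stated condition on $T$, that bound is less than $w/2$, which gives exact recovery. ∎

### Proof of Theorem 4.3

(i) In the benchmark, $\boldsymbol\Gamma_t$ is the constant slope of $(y_t,y_{t+1})$ in $(x_t,z_t)$. Changes in these variables satisfy

$$dx=\mathbf M\,dy_t-\mathbf G\,d\sigma_t,\qquad dz=d\sigma_t-\mathbf B\,dy_t,\qquad dy_{t+1}=\mathbf C\,d\sigma_t .$$

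Hence

$$\bar{\boldsymbol\Gamma}^{-1}=\begin{bmatrix}\mathbf M&-\mathbf G\mathbf C^{-1}\\-\mathbf B&\mathbf D^{-1}\mathbf R\end{bmatrix}.$$

We have $\|\ell_{ik}\|_1\le q^k$, and (3.3) gives $0<R_{ii}\le M_{ii}$. So (3.2) and (A.4) give

$$\|\mathbf R\|_\infty\le\frac{\|\mathbf M\|_\infty}{1-q^2},\qquad\|\mathbf G\mathbf C^{-1}\|_\infty\le\frac{q\|\mathbf M\|_\infty}{1-q^2}.$$

The bound on $\kappa$ follows.

(ii) The upper left and lower left blocks of $\bar{\boldsymbol\Gamma}$ are $\boldsymbol\Gamma_{00}=\mathbf R^{-1}$ and $\boldsymbol\Gamma_{10}=\mathbf A\mathbf R^{-1}$. Define the estimators as follows.

1. Obtain $\hat{\mathbf R}$ from (4.2), with $\hat{\boldsymbol\Gamma}_{00}$ in place of $\hat{\boldsymbol\Gamma}$.
2. Let $\hat{\mathbf A}$ be closest to $\hat{\boldsymbol\Gamma}_{10}\hat{\mathbf R}$ in $\|\cdot\|_{\max}$, among matrices whose absolute row and column sums are at most $q$. This is a linear program.
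3. Let $g_i(\delta)=R_{ii}(1+\sum_k\delta^k\gamma_{ik}^2)-M_{ii}$. Form $\hat g_i$ from $\hat{\mathbf R}$, $\hat{\mathbf A}$ and $\hat{\mathbf M}$, and let $\hat\delta_i$ minimize $|\hat g_i|$ on $[0,1]$.

Work on $\mathcal E$ and (B.1). Below, $C$ denotes constants that depend only on $q$, $c_1$ and $c_2$. The entries of $\ell_{ik}'$ are bounded in absolute value by row $i$ of $|\mathbf A|^k$, where $|\mathbf A|$ is the entrywise absolute value. So (3.2) gives $\|\mathbf R\|_1\le C$.

The argument for (B.2) gives

$$\|\mathbf R^{-1}\hat{\mathbf R}-\mathbf I\|_{\max}\le C\varepsilon,\qquad\|\hat{\mathbf R}\|_1\le C .$$

Hence $\|\hat{\mathbf R}-\mathbf R\|_{\max}\le C\varepsilon$. The decomposition

$$\hat{\boldsymbol\Gamma}_{10}\hat{\mathbf R}-\mathbf A=(\hat{\boldsymbol\Gamma}_{10}-\boldsymbol\Gamma_{10})\hat{\mathbf R}+\mathbf A(\mathbf R^{-1}\hat{\mathbf R}-\mathbf I)$$

shows that its left side has entries at most $C\varepsilon$. Since $\mathbf A$ is feasible in the second program, $\|\hat{\mathbf A}-\mathbf A\|_{\max}\le C\varepsilon$.

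Now telescope the product defining $\gamma_{ik}$, using $\|\mathbf X\mathbf E\mathbf Y\|_{\max}\le\|\mathbf X\|_\infty\|\mathbf E\|_{\max}\|\mathbf Y\|_1$. This gives

$$|\hat\gamma_{ik}-\gamma_{ik}|\le Ckq^{k-1}\varepsilon,\qquad|\hat\gamma_{ik}|,\ |\gamma_{ik}|\le q^k .$$

With Theorem 4.2, it follows that $\sup_{[0,1]}|\hat g_i-g_i|\le C\varepsilon$. Since $g_i(\delta_i)=0$, we obtain $|g_i(\hat\delta_i)|\le2C\varepsilon$. Finally, $g_i'\ge R_{ii}A_{ii}^2\ge c_2$ on $[0,1]$, which proves the claim. ∎

### Proof of Theorem 4.4

Take $\mathbf B=\mathbf 0$, $\mathbf D=\mathbf I$, i.i.d. standard normal $u_t$, and any discount factors. For $k=2,\dots,n$, let $P_k$ be the law of the data under $\mathbf M=\mathbf I-we_1e_k'$. Let $P_0$ be the law under $\mathbf M=\mathbf I$. In each game,

$$y_t=\mathbf M^{-1}(z_{t-1}+x_t+u_t).$$

Since $w\le1/2$, the constants are bounded by Theorem 4.3(i) and Remark 4.1.

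We may reveal $z_{-1}$ to the econometrician. The laws $P_k$ and $P_0$ differ only in the conditional mean of $y_{1,t}$, by $wy_{k,t}$. The conditional variance is one, and $\mathbb Ey_{k,t}^2=3$. So

$$\mathrm{KL}(P_k\,\|\,P_0)=\tfrac32w^2(T+2)=\tfrac14\log(n-1).$$

By Fano's inequality, any rule for guessing $k$ errs with average probability at least

$$1-\frac{\frac14\log(n-1)+\log2}{\log(n-1)}\ge\frac12 .$$

An estimator with error below $w/2$ would determine $k$. ∎

## References

Abbring, J. H. and Daljord, Ø. (2020). Identifying the discount factor in dynamic discrete choice models. *Quantitative Economics* 11.

Arcidiacono, P. and Miller, R. A. (2011). Conditional choice probability estimation of dynamic discrete choice models with unobserved heterogeneity. *Econometrica* 79.

Bajari, P., Benkard, C. L. and Levin, J. (2007). Estimating dynamic models of imperfect competition. *Econometrica* 75.

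Berry, S. T. and Haile, P. A. (2018). Identification of nonparametric simultaneous equations models with a residual index structure. *Econometrica* 86.

Berry, S. T. and Pakes, A. (2000). Estimation from the optimality conditions for dynamic controls. Working paper.

Boucher, V., Rendall, M., Ushchev, P. and Zenou, Y. (2024). Toward a general theory of peer effects. *Econometrica* 92.

Cai, T., Liu, W. and Luo, X. (2011). A constrained $\ell_1$ minimization approach to sparse precision matrix estimation. *Journal of the American Statistical Association* 106.

Candès, E., Fan, Y., Janson, L. and Lv, J. (2018). Panning for gold: "model-X" knockoffs for high dimensional controlled variable selection. *Journal of the Royal Statistical Society B* 80.

Chernozhukov, V., Huang, C. and Wang, W. (2021). Uniform inference on high-dimensional spatial panel networks. Preprint.

de Paula, Á., Rasul, I. and Souza, P. C. L. (2025). Identifying network ties from panel data: Theory and an application to tax competition. *Review of Economic Studies*; arXiv:1910.07452.

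Hansen, L. P. and Singleton, K. J. (1982). Generalized instrumental variables estimation of nonlinear rational expectations models. *Econometrica* 50.

Hao, Y., Kasahara, H. and Shimotsu, K. (2025). Semiparametric identification of the discount factor and payoff function in dynamic discrete choice models. arXiv:2507.19814.

Hotz, V. J. and Miller, R. A. (1993). Conditional choice probabilities and the estimation of dynamic models. *Review of Economic Studies* 60.

Jeong, H. (2024). Dynamic spatial interaction models for a resource allocator's decisions and local agents' multiple activities. arXiv:2411.13810.

Jeong, H. and Lee, L.-F. (2020). Spatial dynamic models with intertemporal optimization: Specification and estimation. *Journal of Econometrics* 218.

Komarova, T., Sanches, F., Silva Junior, D. and Srisuma, S. (2018). Joint analysis of the discount factor and payoff parameters in dynamic discrete choice models. *Quantitative Economics* 9.

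Lam, C. and Souza, P. C. L. (2020). Estimation and selection of spatial weight matrix in a spatial lag model. *Journal of Business & Economic Statistics* 38.

Liu, H. and Lin, Z. (2026). What variation identifies payoffs in a dynamic game? arXiv:2609.14069.

Magnac, T. and Thesmar, D. (2002). Identifying dynamic discrete decision processes. *Econometrica* 70.

Maskin, E. and Tirole, J. (2001). Markov perfect equilibrium I: Observable actions. *Journal of Economic Theory* 100.

Matzkin, R. L. (2008). Identification in nonparametric simultaneous equations models. *Econometrica* 76.

McKay, A. and Wolf, C. K. (2023). What can time-series regressions tell us about policy counterfactuals? *Econometrica* 91.

Özgür, O., Bisin, A. and Bramoullé, Y. (n.d.). Dynamic linear economies with social interactions. Working paper.

Rust, J. (1994). Structural estimation of Markov decision processes. *Handbook of Econometrics* 4.

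Schrimpf, P. (2011). Identification and estimation of dynamic games with continuous states and controls. Working paper.

Xin, X., Zhang, L., Lei, J. and Hong, Y. (2026). Revealing strategic interactions in network games under decaying active probing. arXiv:2604.27318.
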